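# Learning-Augmented Hierarchical Clustering with Sublinear Advice

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known polynomial-time approximation for Dasgupta's hierarchical clustering (HC) objective is $O(\sqrt{\log n})$. Braverman, Ergun, Wang, and Zhou obtained a constant factor with $O(n^3)$ queries to a noisy *splitting oracle*, which reports the branching order of three vertices in a hidden tree. Their algorithm recovers almost all of that tree, and any such recovery takes $\Omega(n\log n)$ queries. We show that recovery is unnecessary: most vertices never have to be queried. We give the following polynomial-time algorithms.

- For every $K\ge2$, an $O(\sqrt{\log K})$-approximation for Dasgupta's objective with at most $n/K$ queries. The oracle may have any fixed accuracy above $1/2$, with persistent and adversarial wrong answers.
- $O(\sqrt{\log(1/\varepsilon)})$-approximations for Sparsest Cut with general demands and for Min-UnCut, given one predicted bit per vertex that is independently correct with probability $1/2+\varepsilon$.

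When the advice vanishes, these bounds become the best known oracle-free bounds. A better trade-off would give better oracle-free algorithms.

The main tool is a dichotomy for semidefinite relaxations. Either a cheap solution can be rounded at a loss of $O(\sqrt{\log k})$, or the dual supplies each vertex with at least $k$ voters that mostly share its side in any cheap cut.

## 1 Introduction

Hierarchical clustering arranges $n$ data points in a binary tree of nested clusters. Dasgupta [Das16] made it an optimization problem: each edge of a similarity graph pays its weight times the size of the smallest cluster containing both endpoints. The best known polynomial-time ratio is $O(\sqrt{\log n})$ [CC17], obtained from the sparsest cut algorithm of Arora, Rao, and Vazirani [ARV09]. Under the Small Set Expansion Hypothesis, no constant ratio is possible [CC17, RP17].

The basic cut problems are in a similar state. The best known ratio is $O(\sqrt{\log n})$ for Sparsest Cut with general demands [CNR24] and for Min-UnCut [ACMM05]. Recent preprints show that every constant ratio is NP-hard for both [OAI26].

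**Learning-augmented algorithms.** One way past such barriers is to give the algorithm unreliable information about a good solution. Cohen-Addad et al. [CdGLP24] and Ghoshal, Makarychev, and Makarychev [GMM24] studied Max-Cut and other constraint satisfaction problems with noisy vertex labels. For HC, Braverman, Ergun, Wang, and Zhou [BEWZ25] used a splitting oracle of accuracy $9/10$. With $O(n^3)$ queries, they obtained an $O(1)$-approximation in polynomial time and an $O(\sqrt{\log\log n})$-approximation in $\tilde O(n^3)$ time.

Their algorithms reconstruct the hidden tree down to clusters of size $O(\log n)$. There are $2^{\Omega(n\log n)}$ such partial trees, so this approach needs $\Omega(n\log n)$ queries even without noise. The same is true of exact tree learning, where $O(n\log n)$ queries suffice if the noise is resampled at each query [EK18]. With that much advice, the oracle does nearly all the work. We ask how much advice is needed to break the approximation barrier, and what is possible with less.

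### 1.1 Our Contributions

Our main result is a trade-off covering every sublinear query budget.

**Theorem 1.** *Fix $p>1/2$. There is a randomized algorithm that takes a weighted $n$-vertex graph $G$, a number $K\ge2$, and a splitting oracle of accuracy $p$ for a tree $\mathcal T^*$. It makes at most $n/K$ queries, runs in expected polynomial time, and outputs a tree $\mathcal T$ with*
$$\mathbb E[\mathrm{cost}(\mathcal T)]\le O(\sqrt{\log K})\cdot\mathrm{cost}(\mathcal T^*).$$
*The hidden constant depends only on $p$. If the answers are completely arbitrary, the query and time bounds still hold, and the expected approximation ratio is $O(\sqrt{\log n})$.*

For example, $n/1000$ queries give a constant factor, although at least $99.7\%$ of the vertices appear in no query. The ratio $O(\sqrt{\log\log n})$ needs only $n/\log^{100}n$ queries, compared with $O(n^3)$ in [BEWZ25]. That paper also left open whether adversarial errors can be tolerated at accuracies just above $1/2$. Theorem 1 shows that they can. The tree $\mathcal T^*$ need not be optimal.

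The same method applies in the noisy label model of [CdGLP24, GMM24], where every vertex has a predicted side that is correct with probability $1/2+\varepsilon$.

**Theorem 2.** *Given capacities $w$, demands $D$, and pairwise independent predictions of bias $\varepsilon$ for a cut $S^*$ with $D(S^*)>0$, one can compute in expected polynomial time a cut $S$ such that, with probability at least $9/10$,*
$$\frac{w(S)}{D(S)}\le O\big(\sqrt{\log(1/\varepsilon)}\big)\cdot\frac{w(S^*)}{D(S^*)}.$$

**Theorem 3.** *Given independent predictions of known bias $\varepsilon$ for a Min-UnCut solution $x^*$, one can compute in expected polynomial time a solution whose expected cost is $O(\sqrt{\log(1/\varepsilon)})$ times that of $x^*$.*

Thus, if a maximum cut misses an $\eta$ fraction of the edge weight, the predictions let us miss only $O(\eta\sqrt{\log(1/\varepsilon)})$. Without predictions, missing $o(\sqrt\eta)$ is Unique-Games-hard [KKMO07]. The guarantees of [CdGLP24, GMM24] concern the weight that is cut, and do not give such a multiplicative bound on the uncut weight.

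Appendix A shows that improving these trade-offs would improve the best known oracle-free algorithms. This is a barrier rather than a lower bound. We do not treat the Moseley–Wang objective, and we make no attempt to optimize constants or running times.

**Closest earlier work.** Manurangsi and Trevisan [MT18] gave oracle-free $O(\sqrt{\log K})$-approximations for uniform Sparsest Cut, Balanced Separator, and Min-UnCut in time $2^{O(n/K)}\mathrm{poly}(n)$. They observed that ARV rounding, as analyzed by Lee [Lee05], improves when balls contain few points, and they reach this situation by conditioning a sum-of-squares solution of high degree. We use the same observation, but replace conditioning by a dual certificate that is computable in polynomial time. The certificate is related to the small-set expander flows of [AGS13]. Voting among the graph neighbors of high-degree vertices appears in [CdGLP24, GMM24]. Our rounding combines the random zero sets of Chang, Naor, and Ren [CNR24] with measured descent [KLMN05].

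## 2 Technical Overview

### 2.1 Why not learn the tree on a sample?

Learning $\mathcal T^*$ on $n/K$ sampled vertices already takes $\Omega((n/K)\log(n/K))$ queries. It also leaves the other vertices unplaced. Letting each of them follow its sampled neighbors fails, since in a sparse graph most vertices have none. We need a notion of neighbor that depends on the whole graph, and a different method for graphs in which no useful neighbors exist.

### 2.2 Round or vote

Suppose the hidden balanced cut has weight $\Gamma$. Consider the semidefinite solutions of weight at most $\Gamma$, viewed as metrics on the vertices.

- If in *some* such metric a typical vertex is far from its $k$ nearest points, then balls are small, and we can round at a loss of $O(\sqrt{\log k})$.
- Otherwise, the minimax theorem gives each vertex one distribution, spread over at least $k$ vertices, that is typically close to it in *every* such metric. In particular, this holds for the hidden cut. Noisy labels on an $O(1/k)$ fraction of the vertices then determine most sides by a vote, and a minimum cut computation repairs the mistakes.

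### 2.3 Saving the last logarithmic factor

Applying this dichotomy recursively with a fixed $k$ costs $O(n/k)$ queries at each of $O(\log n)$ levels. To avoid this, each cluster first tries large $k$, where voting is cheap. It moves to a smaller $k$ only when there is a cheap metric with small balls.

Such a metric gives many vertices a small surrounding set with a light boundary. We store these sets as *vouchers*. They are too expensive to use at once, but become affordable after the cluster has shrunk by a factor $\mathrm{poly}(k)$. A cluster holding many vouchers is split without queries. As a result, each vertex is charged at scale $k$ on only $O(\log k)$ levels. Vouchers also let us avoid repeating a query, which matters because the noise is persistent.

## 3 Preliminaries

Weights are nonnegative integers, and logarithms are base 2. For $S\subseteq U\subseteq V$, let $w_U(S)$ be the weight of the edges of $G[U]$ with exactly one endpoint in $S$. For a pseudometric $d$ on $U$, let $w_U(d)=\sum_{uv\in E(G[U])}w_{uv}\,d(u,v)$. We omit the subscript when $U=V$. Balls $B(y,R)$ are closed.

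### 3.1 The hierarchical clustering problem

An HC tree is a rooted binary tree with leaf set $V$. A *cluster* is the set of leaves below a node, and $\mathcal T_{uv}$ is the smallest cluster containing $u$ and $v$. Dasgupta's cost is
$$\mathrm{cost}(\mathcal T)=\sum_{uv\in E}w_{uv}|\mathcal T_{uv}|.$$
Equivalently, splitting a cluster $U$ into $S$ and $U\setminus S$ contributes $|U|\,w_U(S)$.

### 3.2 The splitting oracle model

A vertex $b$ *splits away* from $(a,z)$ if $b\notin\mathcal T^*_{az}$. Exactly one vertex of each triple splits away from the other two.

**Definition 1 (Splitting oracle [BEWZ25]).** When an unordered triple is first queried, a fresh coin is tossed. With probability $p$, the oracle names the vertex that splits away. Otherwise an adversary chooses the answer, knowing $G$, $\mathcal T^*$, and everything that has happened so far. Later queries of the same triple receive the same answer.

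### 3.3 Cut problems and label predictions

Sparsest Cut minimizes $w(S)/D(S)$, where $D(S)$ is the total demand separated by $S$. Min-UnCut asks for $x\in\{\pm1\}^V$ minimizing the weight of the edges $uv$ with $x_u=x_v$. We identify a cut with its $\pm1$ indicator. *Predictions of bias $\varepsilon$* for $x^*$ are random signs $Y_v$ with $\Pr[Y_v=x^*_v]=1/2+\varepsilon$.

## 4 The Definitions and Results for Local Relaxations

Let $\mathcal N(U)$ be the set of pseudometrics $d$ on $U$ such that $d\le1$ and $\sqrt d$ is Euclidean. This set is compact and convex, and is described by a semidefinite program. It contains the cut metric $d_S$, which equals 1 on pairs separated by $S$ and 0 on other pairs.

For a distribution $h$ on $U$, write $d(u,h)=\sum_z h(z)d(u,z)$.

**Definition 2 (Local radius).** For $k\le|U|$, let $\Delta_k$ be the set of distributions on $U$ with all probabilities at most $1/k$. Define
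$$r_k(u)=\min_{h\in\Delta_k}d(u,h).$$
For $k>|U|$, set $r_k(u)=\infty$.

Thus $r_k(u)$ is the average distance from $u$ to its $k$ nearest points, including itself. It is concave in $d$ and nondecreasing in $k$. Every $h\in\Delta_k$ satisfies $\sum_z h(z)^2\le1/k$.

**Theorem 4 (Local rounding).** *There is an absolute constant $C\ge1$ such that the following holds with $L_k=C\sqrt{\log k}$. Given $d\in\mathcal N(U)$ and $k\ge2$, one can compute in expected polynomial time an explicit distribution over polynomially many cuts $S$ such that, for all $u,v$,*
$$\tfrac14\min\{d(u,v),r_k(u)\}\le\Pr[S\text{ separates }u,v]\le L_k\,d(u,v).$$

We prove Theorem 4 in Section 7, after its applications.

As usual, we describe convex programs and their saddle points as computed exactly. The ellipsoid method gives exponentially small additive error. Nonzero cut weights are at least 1, so this error affects only the constants.

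## 5 A Sublinear-Query Algorithm for Dasgupta's Objective

Write $p=1/2+\varepsilon$, and set
$$\delta=10^{-5}\varepsilon,\qquad \beta=\delta^2/16,\qquad i_0=\lceil2\log K\rceil+c,$$
where $c$ is a sufficiently large integer depending on $\varepsilon$. In this section, $O(\cdot)$ hides dependence on $\varepsilon$. A cut of $U$ is *balanced* if both sides have at least $\beta|U|$ vertices.

### 5.1 A relaxation for each scale

Fix $U\subseteq V$ with $s=|U|\ge2$, and let $I=\lceil\log s\rceil$. For $1\le i\le I$, put $k_i=\min\{2^i,s\}$ and
$$\Psi_i=\min\Big\{w_U(d):\ d\in\mathcal N(U),\ \ \frac1s\sum_{u\in U}r_{k_i}(u)\ge\delta\Big\}.$$
This is a convex program, and the discrete metric is feasible for it. Also $\Psi_1\ge\dots\ge\Psi_I$.

Our benchmark is $\Gamma(U)$, the total weight of the edges $uv$ inside $U$ with $|\mathcal T^*_{uv}|>s/3$. Call the intersection of $U$ with a cluster of $\mathcal T^*$ a *true cluster*. Every true cluster $A$ with $|A|\ge s/3$ satisfies
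$$w_U(A)\le\Gamma(U).\tag{1}$$

Descending repeatedly to the larger child gives a true cluster $A_0$ with $s/3\le|A_0|\le2s/3$. In the metric $d_{A_0}$, the average of $r_s$ is at least $4/9$. Hence
$$\Psi_I\le\Gamma(U).\tag{2}$$

The next three lemmas use no queries.

**Lemma 5.1 (Rounding).** *One can compute a balanced cut of $U$ of weight $O(\sqrt i)\,\Psi_i$.*

*Proof.* Apply Theorem 4 with $k=k_i$ to an optimal $d$. Since $d,r_k\le1$, the pair $u,v$ is separated with probability at least $d(u,v)r_k(u)/4$. The average of $d(u,v)$ over $v$ is $r_s(u)\ge r_k(u)$. Therefore
$$\mathbb E\,\frac{2|S||U\setminus S|}{s^2}\ge\frac1{4s}\sum_u r_k(u)^2\ge\frac{\delta^2}4.$$
So the smaller side has expected size at least $\delta^2s/8$. Its size never exceeds $s/2$, and thus $S$ is balanced with probability at least $\delta^2/8$. Since $\mathbb E\,w_U(S)\le L_k\Psi_i$, the lightest balanced cut in the support has weight at most $8L_k\Psi_i/\delta^2$. ∎

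**Lemma 5.2 (Small pieces).** *One can compute $M\subseteq U$ with $|M|\ge\delta s/2$, and for each $v\in M$ a set $P_v\subseteq U$ containing $v$, such that $|P_v|\le2^i$ and*
$$\sum_{v\in M}w_U(P_v)\le O(2^i)\,\Psi_i.$$

*Proof.* Take an optimal $d$, let $k=k_i$, and set $M=\{v:r_k(v)\ge\delta/2\}$. Since $r_k\le1$, we have $|M|\ge\delta s/2$. For $v\in M$, the ball $B(v,\delta/4)$ has fewer than $k$ points. Let $P_v$ minimize $w_U$ among the balls $B(v,t)$ with $0\le t\le\delta/8$.

For uniformly random $t$, the ball $B(v,t)$ cuts an edge $xy$ with probability at most $8d(x,y)/\delta$. It can do so only if $x$ or $y$ lies in $B(v,\delta/8)$. Each point lies in $B(v,\delta/8)$ for fewer than $k$ centers $v\in M$, because all these centers are within $\delta/4$ of any one of them. The sum is therefore at most $16k\Psi_i/\delta$. ∎

**Lemma 5.3 (Voters).** *If $\Psi_i>0$, one can compute distributions $h_u\in\Delta_{k_i}$, for $u\in U$, such that every $A\subseteq U$ with $w_U(A)\le\Psi_i$ satisfies*
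$$\frac1s\sum_u d_A(u,h_u)\le\delta.$$

*Proof.* Let $\mathcal C=\{d\in\mathcal N(U):w_U(d)\le\Psi_i\}$. Every $d\in\mathcal C$ has $\frac1s\sum_ur_{k_i}(u)\le\delta$. Otherwise, scaling $d$ down slightly would give a feasible solution of weight below $\Psi_i$.

The function $\frac1s\sum_ud(u,h_u)$ is bilinear on the product of the compact convex sets $\mathcal C$ and $(\Delta_{k_i})^U$. By the minimax theorem, a single choice of $(h_u)$ makes it at most $\delta$ on all of $\mathcal C$. Finally, $d_A\in\mathcal C$. ∎

### 5.2 Learning a cut from a sample

The following subroutine is called only when $i_0\le i<I$ and $\Psi_i>0$. In particular, $k_i=2^i$. Its last step is a flow-based cut improvement in the style of [AL08].

**Algorithm 1:** $\mathtt{trial}(U,i)$

1. Draw $a,b\in U$ independently and uniformly. Abort if $a=b$, or if either was an anchor earlier in the entire execution. Otherwise, $a$ and $b$ become *anchors*.
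2. Include each vertex of $U\setminus\{a,b\}$ in $Q$ independently with probability $q=10^4/(\varepsilon^22^i)$. Abort if $|Q|>10qs$.
3. For each $z\in Q$, query $\{a,b,z\}$. Set $Y_z=+1$ if the answer is $b$, and $Y_z=-1$ otherwise.
4. With $h_u$ from Lemma 5.3, let $\widehat A=\{u:\sum_{z\in Q}h_u(z)Y_z>0\}$.
5. For each power of two $\mu$ with $1\le\mu\le2w(E)$, use a minimum cut computation to minimize $w_U(S)+(100\mu/s)|S\triangle\widehat A|$ over $S\subseteq U$. Return the minimizers found that are balanced.

**Lemma 5.4.** *A trial makes $O(s/2^i)$ queries. Suppose that $1\le\Gamma(U)\le\Psi_i$ and that at most $s/100$ vertices of $U$ are earlier anchors. Then, conditioned on the past, the trial returns a balanced cut of weight at most $4\Gamma(U)$ with probability at least $1/15$.*

*Proof.* The query bound follows from Step 2. For $a\ne b$, let $A$ be the largest true cluster containing $a$ but not $b$. The correct answer on $\{a,b,z\}$ is $b$ exactly when $z\in A$.

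*The anchors.* Order the vertices of $U\setminus A_0$ by the first true cluster above $A_0$ that contains them, breaking ties arbitrarily. Suppose that $a\in A_0$ and that $b$ is in the first half of this order, rounded up. Then $A\supseteq A_0$, and $A$ misses $b$ and all later vertices. Hence
$$s/3\le|A|\le5s/6.$$
This event has probability at least $|A_0|(s-|A_0|)/(2s^2)\ge1/9$. Step 1 aborts with probability at most $2/100+1/s\le0.03$. So with probability at least $0.08$ we pass Step 1 with such a pair, which we now fix.

*The vote.* Every previously queried triple contains two earlier anchors. Neither $a$ nor $b$ is one, so every triple $\{a,b,z\}$ is new. Let $\xi_z=+1$ if its coin forces a correct answer, and $\xi_z=-1$ otherwise. These signs are independent and have mean $2\varepsilon$. If $x$ is the $\pm1$ indicator of $A$, then $x_zY_z\ge\xi_z$, whatever the adversary does.

Fix $u$ and put $\eta_u=d_A(u,h_u)$. Let $\zeta_z=\xi_z$ if $x_z=x_u$, and $\zeta_z=-1$ otherwise. Then
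$$x_u\sum_{z\in Q}h_u(z)Y_z\ \ge\ X_u:=\sum_{z\ne a,b}h_u(z)\,\mathbf 1_{z\in Q}\,\zeta_z.$$
The terms of $X_u$ are independent, so its variance is at most $q/2^i$. If $\eta_u\le\varepsilon/4$, then
$$\mathbb EX_u\ge q\big(2\varepsilon(1-\eta_u-2/2^i)-\eta_u\big)\ge q\varepsilon.$$
In that case, Chebyshev's inequality gives $\Pr[X_u\le0]\le1/(q2^i\varepsilon^2)=10^{-4}$.

By (1) and Lemma 5.3, at most a $4\delta/\varepsilon=4\cdot10^{-5}$ fraction of the vertices have $\eta_u>\varepsilon/4$. By Markov's inequality, more than $s/100$ vertices have $X_u\le0$ with probability at most $0.014$. Step 2 aborts with probability at most $0.1$. Altogether, with probability at least $0.08\cdot0.886>1/15$, the trial reaches Step 5 with $|\widehat A\triangle A|\le s/100$.

*The repair.* Take $\mu$ with $\Gamma(U)\le\mu<2\Gamma(U)$. The set $A$ has objective value at most $2\mu$ in Step 5. So the minimizer $S$ satisfies $w_U(S)\le4\Gamma(U)$ and $|S\triangle\widehat A|\le s/50$. Both sides of $S$ have at least $s/6-3s/100\ge\beta s$ vertices. ∎

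### 5.3 The algorithm

**Definition 3 (Voucher).** A voucher issued at a cluster $U$ to a vertex $v$ consists of a set $P\subseteq U$ containing $v$ and a *limit* $m$. It is *valid* at a descendant cluster $W\ni v$ if
$$4|P|\le|W|\le m.$$
Its *price* is $m\cdot w_U(P)$.

We use two kinds of voucher.

- The *scale-$j$ vouchers* at $U$ are the sets $P_v$ from Lemma 5.2 at scale $j$, each with limit $|U|/4^j$.
- Whenever a vertex $v$ becomes an anchor at $U$, it receives an *anchor voucher* $\{v\}$ with limit $\sqrt{|U|}$.

The algorithm starts with $\mathtt{split}(V)$ and stops at singletons.

**Algorithm 2:** $\mathtt{split}(U)$

1. If at least $\delta s/4$ vertices of $U$ hold a valid voucher, choose one such voucher for each of them. Add the sets $P\cap U$ to $S=\emptyset$, one at a time, until $|S|\ge\delta s/4$. Go to Step 4.
2. Compute the cuts of Lemma 5.1 for $i=1,\dots,I$, and let $S$ be the lightest.
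3. For $i=I-1,I-2,\dots,i_0$ (the loop is empty if $I\le i_0$):
   - If $w_U(S)\le\Psi_{i+1}$, leave the loop.
   - Otherwise, issue the scale-$(i+1)$ vouchers and run $\mathtt{trial}(U,i)$ a total of $15i$ times. Replace $S$ whenever a lighter balanced cut is returned.
4. Split $U$ into $S$ and $U\setminus S$, and recurse on both.

If some $\Psi_i$ is zero, Step 2 finds a cut of weight zero and no trial is run. So Algorithm 1 is called only under its stated conditions.

The cut in Step 1 has size between $\delta s/4$ and $\delta s/4+s/4$. Hence every split is balanced, and cluster sizes shrink by a factor of at least $1-\beta$ at each level. We will use two consequences for the clusters containing a fixed vertex:

- those of size at most $m$ have total size at most $m/\beta$;
- $O(1+\log t)$ of them have size in any given range $[m,tm]$.

### 5.4 The analysis

We begin with the number of queries. This bound holds on every execution.

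**Lemma 5.5.** *The algorithm makes at most $n/K$ queries.*

*Proof.* Fix $i\ge i_0$, and let $\mathcal U_i$ be the family of clusters that run trials at scale $i$. Each $U\in\mathcal U_i$ issues scale-$(i+1)$ vouchers to at least $\delta|U|/2$ vertices. Call a recipient *new at $U$* if it holds no voucher valid at $U$. Step 1 did not apply to $U$, so at least $\delta|U|/4$ recipients are new.

Fix a vertex $v$, and let $U$ be the largest member of $\mathcal U_i$ at which $v$ is new. At any other such member $W$, the scale-$(i+1)$ voucher that $v$ received at $U$ is invalid. Hence
$$|U|/4^{i+1}<|W|\le|U|\qquad\text{or}\qquad 2^i<|W|<2^{i+3},$$
where $2^i<|W|$ holds because $W$ runs scale $i$. Only $O(i)$ clusters containing $v$ satisfy these conditions. Double counting gives $\sum_{U\in\mathcal U_i}|U|=O(in)$.

Each $U\in\mathcal U_i$ makes $O(i|U|/2^i)$ queries at scale $i$. The total over all scales is
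$$\sum_{i\ge i_0}O(i^2n/2^i)=O(i_0^2\,n/2^{i_0})\le n/K$$
when $c$ is large enough. ∎

**Lemma 5.6.** *Whenever a trial is run at $U$, at most $s/100$ vertices of $U$ are earlier anchors.*

*Proof.* Each earlier anchor in $U$ was chosen at $U$ or at an ancestor of $U$. Those chosen at ancestors of size at least $s^2$ hold valid anchor vouchers, so there are fewer than $\delta s/4\le s/200$ of them. The rest were chosen at $O(\log s)$ clusters of size below $s^2$, each of which runs $O(\log^2s)$ trials. Their number is $O(\log^3s)$, which is at most $s/200$ because $s>2^{i_0}$ and $c$ is large. ∎

For a cluster $U$ that reaches Step 2, let $Z(U)$ be the maximum of the final weight $w_U(S)$ and of all values $\Psi_j$ for which scale-$j$ vouchers are issued at $U$.

**Lemma 5.7.** *Conditioned on the execution before $U$ is processed, $\mathbb E\,Z(U)\le O(\sqrt{i_0})\,\Gamma(U)$.*

*Proof.* Write $\Gamma=\Gamma(U)$, and let $Z_0$ be the weight of the cut found in Step 2. Scale-$j$ vouchers are issued only when $\Psi_j$ is smaller than the current cut weight. Thus $Z(U)\le Z_0$ always.

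If $\Gamma=0$, then $Z_0=0$ by (2). If $\Psi_{\min\{i_0,I\}}\le\Gamma$, then $Z_0\le O(\sqrt{i_0})\Gamma$ by Lemma 5.1.

In the remaining case, let $i^*$ be the largest index with $\Psi_{i^*}>\Gamma$. By (2), $i_0\le i^*<I$. Lemma 5.1 at scale $i^*+1$ gives $Z_0\le O(\sqrt{i^*})\Gamma$. All scale vouchers issued in iterations $i\ge i^*$ have $\Psi_{i+1}\le\Gamma$. If the loop is left in one of these iterations, the cut also has weight at most $\Gamma$, and so $Z(U)\le\Gamma$.

Otherwise, the trials at scale $i^*$ are run. By Lemmas 5.4 and 5.6, one of them finds a cut of weight at most $4\Gamma$, except with probability $(14/15)^{15i^*}\le e^{-i^*}$. After that, scale-$j$ vouchers are issued only if $\Psi_j<4\Gamma$. Therefore
$$\mathbb E\,Z(U)\le4\Gamma+e^{-i^*}\,O(\sqrt{i^*})\,\Gamma=O(\Gamma).\qquad∎$$

**Finalizing the proof of Theorem 1.** Lemma 5.5 gives the query bound. There are fewer than $n$ splits, and each takes expected polynomial time. It remains to bound the cost.

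Consider a split made in Step 1 at a cluster $W$. Its weight is at most the sum of $w_U(P)$ over the vouchers used, where $U$ denotes the issuing cluster. A voucher with limit $m$ is used only at clusters of size at most $m$ containing its holder. Thus all Step 1 splits together cost at most $1/\beta$ times the total price of all vouchers.

The scale vouchers issued at $U$ have total price at most
$$\sum_j\frac{|U|}{4^j}\,O(2^j)\,Z(U)=O(|U|\,Z(U)).$$
The split of $U$ itself costs at most $|U|Z(U)$. As in the usual analysis of recursive cuts [CC17], every execution satisfies
$$\sum_U|U|\,\Gamma(U)=\sum_{uv\in E}w_{uv}\sum_{\substack{U\ni u,v\\|U|<3|\mathcal T^*_{uv}|}}|U|\ \le\ \frac3\beta\,\mathrm{cost}(\mathcal T^*).$$
Applying Lemma 5.7 to the clusters in the order in which they are processed, these terms contribute $O(\sqrt{i_0})\,\mathrm{cost}(\mathcal T^*)$ in expectation.

Next consider anchor vouchers, and let $\deg$ denote weighted degree. A trial at $U$ draws two uniform vertices, so the expected price it creates is at most $(2/\sqrt{|U|})\sum_{v\in U}\deg(v)$. There are $O(\log^2|U|)$ trials at $U$. Moreover, on every execution,
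$$\sum_v\deg(v)\sum_{U\ni v}\frac{\log^2|U|}{\sqrt{|U|}}=O(w(E))=O(\mathrm{cost}(\mathcal T^*)),$$
because cluster sizes decrease geometrically. Since $i_0=O(\log K)$, the approximation guarantee follows.

Finally, suppose that the answers are arbitrary, and define $\Gamma$ using an optimal tree. By (2) and Lemma 5.1, $Z(U)\le Z_0\le O(\sqrt{\log n})\,\Gamma(U)$. This bound replaces Lemma 5.7, which is the only part of the cost analysis above that relies on the oracle. ∎

## 6 Learning-Augmented Algorithms for Sparsest Cut and Min-UnCut

Both results follow from one inequality for the *gain* $D(S)-w(S)$ of a cut.

**Lemma 6.1.** *Given capacities $w$, demands $D$, an integer $k\ge2$, and pairwise independent predictions of bias $\varepsilon$ for $S^*$, one can compute in expected polynomial time a cut $S$ with*
$$D(S)-w(S)\ge\frac{D(S^*)-2N}{33}-L_k\,w(S^*).$$
*Here $N\ge0$ is a random variable with $\mathbb EN\le D(S^*)/(k\varepsilon^2)$.*

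*Proof.* Orient each demand pair arbitrarily as $e=(u_e,v_e)$. Write $L=L_k$, and solve
$$\nu=\max_{d\in\mathcal N(V)}\ \sum_eD_e\min\{d(u_e,v_e),r_k(u_e)\}-4L\,w(d).$$
Apply Theorem 4 to a maximizer. The best cut $S_1$ in the support has gain at least $\nu/4$. If $k>n$, then $\nu\ge D(S^*)-4Lw(S^*)$, and $S_1$ suffices with $N=0$. Assume from now on that $k\le n$.

The minimum in the objective equals the minimum of $d(u_e,\pi)$ over all $\pi$ in the convex hull of $\Delta_k$ and the point mass $\mathbf 1_{v_e}$. By the minimax theorem, we can compute distributions $\pi_e=\lambda_e\mathbf 1_{v_e}+(1-\lambda_e)h_e$, with $\lambda_e\in[0,1]$ and $h_e\in\Delta_k$, such that
$$\sum_eD_e\,d(u_e,\pi_e)\le\nu+4L\,w(d)\qquad\text{for all }d\in\mathcal N(V).$$
Take $d=d_{S^*}$, and let $\eta_e=d_{S^*}(u_e,h_e)$. If $S^*$ separates $e$, then $d(u_e,\pi_e)=\lambda_e+(1-\lambda_e)\eta_e\ge\eta_e$. Hence
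$$\sum_{e\text{ separated}}D_e\eta_e\le\nu+4L\,w(S^*).\tag{3}$$

Let $y_e\in\{\pm1\}$ be the sign of $\sum_zh_e(z)Y_z$, with ties broken arbitrarily. Call $e$ *wrong* if $y_e\ne x^*_{u_e}$. The variable $x^*_{u_e}\sum_zh_e(z)Y_z$ has mean $2\varepsilon(1-2\eta_e)$ and variance at most $1/k$. So if $\eta_e\le1/4$, then $e$ is wrong with probability at most $1/(k\varepsilon^2)$.

Let $N$ be the total demand of the wrong separated pairs with $\eta_e\le1/4$. Then $\mathbb EN$ satisfies the stated bound. By (3), all wrong separated pairs together have demand at most $N+4\nu+16Lw(S^*)$.

Now use a minimum cut computation to find a maximizer $S_2$ of
$$\Phi(S)=\sum_eD_e\,y_e\big(\mathbf 1_S(u_e)-\mathbf 1_S(v_e)\big)-w(S).$$
The gain of every cut $S$ is at least $\Phi(S)$. In $\Phi(S^*)$, an unseparated pair contributes zero. A separated pair contributes $-D_e$ if it is wrong and $D_e$ otherwise. The gain of $S_2$ is therefore at least
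$$\Phi(S^*)\ge D(S^*)-2N-8\nu-33L\,w(S^*).$$
Return the better of $S_1$ and $S_2$. Averaging their gains with weights $32/33$ and $1/33$ cancels $\nu$ and proves the lemma. ∎

**Proof of Theorem 2.** Let $\phi=w(S^*)/D(S^*)$. If $\phi=0$, some connected component of the capacity graph separates positive demand, and we return it.

Otherwise, set $k=\lceil40/\varepsilon^2\rceil$. Apply Lemma 6.1 with capacities $\lambda w$ for powers of two $\lambda$, and return the sparsest cut found. Since $1/D(E)\le\phi\le w(E)$, where $D(E)$ denotes the total demand, polynomially many choices of $\lambda$ include one with
$$\frac1{200L_k\phi}<\lambda\le\frac1{100L_k\phi}.$$
For this choice, $N\le D(S^*)/4$ with probability at least $9/10$. In that event,
$$D(S)-\lambda w(S)\ge D(S^*)/66-D(S^*)/100>0.$$
Thus $w(S)/D(S)<1/\lambda<200L_k\phi$, and $L_k=O(\sqrt{\log(1/\varepsilon)})$. ∎

For Min-UnCut we apply Lemma 6.1 repeatedly, and each round needs independent predictions. We obtain them by a standard simulation from randomized response (cf. [KOV15]).

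**Lemma 6.2.** *From independent predictions of known bias $\varepsilon$, one can generate independent prediction vectors $Y^1,\dots,Y^T$, where $Y^t$ has independent coordinates and bias $\varepsilon/2^t$.*

*Proof.* Consider one prediction with mean $\alpha x$, where $x\in\{\pm1\}$ is unknown and $\alpha\in(0,1]$ is known. Let $P_y$ be the law of two independent signs, each of mean $\alpha y/2$. On seeing the value $y$, sample from
$$Q_y=\frac{(1+\alpha)P_y-(1-\alpha)P_{-y}}{2\alpha}.$$
This is a probability distribution, since $(1-\alpha)(1+\alpha/2)^2\le(1+\alpha)(1-\alpha/2)^2$. The sample has law $\frac{1+\alpha}2Q_x+\frac{1-\alpha}2Q_{-x}=P_x$. We have thus produced two independent predictions of half the bias. Keep the first and repeat with the second, independently for every vertex. ∎

**Proof of Theorem 3.** Bipartite graphs can be solved exactly. So assume that the cost $\omega^*$ of $x^*$ is at least 1. Start with any assignment, let $T=\max\{1,\lceil66\ln w(E)\rceil\}$, and run rounds $t=T,T-1,\dots,1$.

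In round $t$, let $x$ be the current assignment and $\omega$ its cost. Treat its uncut edges as demands and its cut edges as capacities. Flipping a set $S$ reduces the cost by exactly the gain of $S$. The set $S^*=\{v:x_v\ne x^*_v\}$ has capacity at most $\omega^*$ and separates demand at least $\omega-\omega^*$.

The signs $-x_vY^t_v$ are predictions for $S^*$ of bias $\varepsilon/2^t$, with noise independent of the earlier rounds. Apply Lemma 6.1 with $k=\lceil4^{t+1}/\varepsilon^2\rceil$, and flip the resulting set. Then $\mathbb EN\le D(S^*)/4$, so the new cost has conditional expectation at most
$$\tfrac{65}{66}\,\omega+O\big(\sqrt{t+\log(1/\varepsilon)}\big)\,\omega^*.$$
The final expected cost is at most
$$\big(\tfrac{65}{66}\big)^Tw(E)+\omega^*\sum_{t\ge1}\big(\tfrac{65}{66}\big)^{t-1}O\big(\sqrt{t+\log(1/\varepsilon)}\big)=O\big(\sqrt{\log(1/\varepsilon)}\big)\,\omega^*.\qquad∎$$

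## 7 The Algorithm for Local Rounding: Proof of Theorem 4

We use one external result. A metric $d$ has *negative type* if $\sqrt d$ is Euclidean.

**Proposition 7.1 ([CNR24, Theorem 1]).** *There are absolute constants $\kappa\ge3$ and $c_0>0$ with the following property. For every finite metric space $(U,d)$ of negative type and every $R>0$, there is a random nonempty set $Z_R\subseteq U$ such that, whenever $d(x,y)\ge\kappa R$,*
$$\Pr\left[x\in Z_R\ \text{ and }\ d(y,Z_R)\ge\frac R{\sqrt{1+\log\big(|B(y,\kappa R)|/|B(y,R)|\big)}}\right]\ge c_0.$$

This is the cited theorem for the counting measure and the modulus $\sqrt t$. Our $R$ is its $\beta\tau$, and we have enlarged $\kappa$, which only weakens the statement.

### 7.1 A local embedding

Let $\rho_m(y)$ be the distance from $y$ to its $m$-th nearest point, counting $y$ itself. The function $\rho_m$ is 1-Lipschitz, and $\rho_m(y)\le R$ exactly when $|B(y,R)|\ge m$.

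The next lemma gives a local embedding in the sense of [ABN07]. Its proof runs measured descent [KLMN05] over ball sizes up to $k$ only.

**Lemma 7.2.** *For $d\in\mathcal N(U)$ and $2\le k\le|U|$, there is a map $F$ from $U$ to Euclidean space such that, for all $x,y$,*
$$\min\{d(x,y),\rho_k(y)\}\le\|F(x)-F(y)\|\le L_k\,d(x,y).$$

*Proof.* We may assume that distinct points have positive distance. For the general case, mix $d$ with a small multiple of the discrete metric and take a limit of Gram matrices.

We define two families of random functions. For each power of two $m$ with $1\le m\le k$, and each $R\in2^{\mathbb Z}$, let
$$f_{m,R}(z)=\max\Big\{0,\ \min\{d(z,Z_R),\ \rho_m(z)-R/2,\ 2\kappa R-\rho_m(z)\}\Big\}.$$
For each power of two $m$ with $2\le m<2k$, let $A_m$ contain each point independently with probability $1/m$. As in Bourgain's embedding [Bou85], put $g_m(z)=d(z,A_m)$, with value 1 if $A_m$ is empty. Let $F_0(z)$ be the tuple of all these random variables, viewed in a direct sum of $L^2$ spaces.

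*Upper bound.* All these functions are 1-Lipschitz. For fixed $m$ and $z$, the value $f_{m,R}(z)$ can be nonzero only when $R/2<\rho_m(z)<2\kappa R$, which holds for $O(1)$ choices of $R$. There are $O(\log k)$ choices of $m$. Hence
$$\|F_0(x)-F_0(y)\|^2\le O(\log k)\,d(x,y)^2.$$

*Lower bound.* Let $\tau=\min\{d(x,y),\rho_k(y)\}>0$, and choose $R\in2^{\mathbb Z}$ with $\tau/(6\kappa)<R\le\tau/(3\kappa)$. Put
$$n_1=|B(y,R)|,\qquad n_2=|B(y,\kappa R)|,\qquad\ell=\log(n_2/n_1).$$
Then $d(x,y)\ge3\kappa R$ and $n_2<k$. We show that $\|F_0(x)-F_0(y)\|^2=\Omega(R^2)$.

Suppose first that $\ell\ge1$. At least $\lfloor\ell\rfloor\ge(1+\ell)/3$ powers of two $m$ satisfy $n_1<m\le n_2$. For each of them, $R<\rho_m(y)\le\kappa R$. On the event in Proposition 7.1, we therefore have
$$f_{m,R}(x)=0,\qquad f_{m,R}(y)\ge\frac R{2\sqrt{1+\ell}}.$$
These coordinates contribute at least $c_0R^2/12$ in total.

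Suppose next that $\ell<1$. Choose the power of two $m$ with $n_2<m\le2n_2$, and put $\bar g=\min\{g_m,\kappa R\}$. Then
$$\Pr[\bar g(y)=\kappa R]\ge(1-1/m)^m\ge\tfrac14,\qquad\Pr[\bar g(y)\le R]\ge1-e^{-n_1/m}\ge1-e^{-1/4}>\tfrac15.$$
The variables $\bar g(x)$ and $\bar g(y)$ are independent, because the balls of radius $\kappa R$ around $x$ and $y$ are disjoint. Whatever the value of $\bar g(x)$, one of these two events makes the difference at least $(\kappa-1)R/2\ge R$. Thus $\mathbb E|g_m(x)-g_m(y)|^2\ge R^2/5$.

Since $R=\Omega(\tau)$, a constant multiple of $F_0$ has the required properties when $C$ is large enough. ∎

### 7.2 Finalizing the proof of Theorem 4

After squaring, the inequalities of Lemma 7.2 are linear in the Gram matrix of $F$. We can therefore find $F$ by semidefinite programming. If $k>|U|$, we use the lemma with $|U|$ in place of $k$, noting that $\rho_{|U|}(y)\ge d(x,y)$.

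Fix $u,v$, and put $\sigma=\|F(u)-F(v)\|$ and $\bar\sigma=\min\{\sigma,1\}$. Since $d\le1$, and $r_k\le\rho_k$ for $k\le|U|$, we have in all cases
$$\min\{d(u,v),r_k(u)\}\le\bar\sigma,\qquad\sigma\le L_k\,d(u,v).\tag{4}$$

For a standard Gaussian vector $g$ and a uniform $\theta\in[0,2)$, let
$$S=\{z:\lfloor\langle g,F(z)\rangle+\theta\rfloor\text{ is even}\}.$$
Given $g$, the probability of separating $u$ and $v$ is $X=\mathrm{dist}(\sigma\xi,2\mathbb Z)$, where $\sigma\xi=\langle g,F(u)-F(v)\rangle$ and $\xi$ is standard normal. We have $\mathbb EX\le0.8\sigma$ and $\mathbb EX^2\le\bar\sigma^2$. We also have $\mathbb EX\ge0.3\bar\sigma$:

- If $\sigma\le1$, then $\mathbb EX\ge\sigma\,\mathbb E\big[|\xi|\mathbf 1_{|\xi|\le1}\big]>0.3\sigma$.
- If $\sigma\ge1$, the inequality $\mathrm{dist}(a,2\mathbb Z)\ge(1-\cos\pi a)/\pi$ gives $\mathbb EX\ge(1-e^{-\pi^2\sigma^2/2})/\pi>0.3$.

Draw $400|U|^2$ independent vectors $g$. By Chebyshev's inequality and a union bound, with probability at least $1/2$, the empirical mean of $X$ is within $\bar\sigma/20$ of its expectation for every pair. It then lies in $[\bar\sigma/4,\sigma]$. We check this last condition directly and resample if it fails.

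For each $g$, varying $\theta$ produces at most $2|U|$ cuts, whose probabilities are easy to compute. Choosing a uniform $g$ from the sample and then a uniform $\theta$ gives an explicit distribution. By (4), it satisfies Theorem 4. ∎

## Appendix A: Discussion of the Trade-offs

Advice can be removed by guessing it, as was also used for hardness in [GMM24].

**Proposition A.1.**

1. *Suppose that an HC algorithm uses at most $q$ queries and polynomial time on every sequence of answers, and has expected ratio $\alpha$ when $\mathcal T^*$ is optimal. Then there is an oracle-free algorithm with expected ratio $\alpha$ and running time $3^q\,\mathrm{poly}(n)$.*
2. *Suppose that a polynomial-time Sparsest Cut algorithm has ratio $\alpha$ with probability $9/10$, given independent predictions of bias $\varepsilon$ for an optimal cut. Then there is an oracle-free algorithm with ratio $\alpha$, constant success probability, and running time $e^{4\varepsilon^2n}\,\mathrm{poly}(n)$.*

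*Proof.* For the first part, fix the random bits, try all answer sequences, and keep the best tree. One sequence is that of an error-free oracle for an optimal tree, which Definition 1 allows.

For the second part, let $P$ be the law of the predictions and let $P_0$ be uniform on $\{\pm1\}^n$. Then $\sum_yP(y)^2/P_0(y)=(1+4\varepsilon^2)^n$. By Cauchy–Schwarz, the algorithm succeeds on uniformly random advice with probability at least $0.81e^{-4\varepsilon^2n}$. Repeat it $O(e^{4\varepsilon^2n})$ times and keep the best cut. ∎

Part 1 turns Theorem 1 into an $O(\sqrt{\log K})$-approximation in time $2^{O(n/K)}\mathrm{poly}(n)$. This matches the best trade-off we know of, which follows from [MT18] and [CC17]. A ratio of $o(\sqrt{\log K})$ would improve that trade-off, and at $K=n$ it would beat $O(\sqrt{\log n})$ in polynomial time. A constant ratio with $o(n)$ queries would give a constant-factor approximation in time $2^{o(n)}$, which to our knowledge is open.

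Likewise, part 2 with $\varepsilon=n^{-1/2}$ shows that a ratio of $o(\sqrt{\log(1/\varepsilon)})$ in Theorem 2 would give a polynomial-time $o(\sqrt{\log n})$-approximation for Sparsest Cut. The same argument, with Markov's inequality, applies to Theorem 3.

## References

- [ABN07] I. Abraham, Y. Bartal, O. Neiman. Local embeddings of metric spaces. STOC 2007.
- [ACMM05] A. Agarwal, M. Charikar, K. Makarychev, Y. Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. STOC 2005.
- [AGS13] S. Arora, R. Ge, A. K. Sinop. Towards a better approximation for sparsest cut? FOCS 2013.
- [AL08] R. Andersen, K. Lang. An algorithm for improving graph partitions. SODA 2008.
- [ARV09] S. Arora, S. Rao, U. Vazirani. Expander flows, geometric embeddings and graph partitioning. J. ACM, 2009.
- [BEWZ25] V. Braverman, J. C. Ergun, C. Wang, S. Zhou. Learning-augmented hierarchical clustering. arXiv:2506.05495.
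- [Bou85] J. Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. Israel J. Math., 1985.
- [CC17] M. Charikar, V. Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. SODA 2017.
- [CdGLP24] V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, D. Panigrahi. Max-Cut with $\varepsilon$-accurate predictions. arXiv:2402.18263.
- [CNR24] A. Chang, A. Naor, K. Ren. Random zero sets with local growth guarantees. arXiv:2410.21931. Extended abstract: Optimal rounding for Sparsest Cut, STOC 2025.
- [Das16] S. Dasgupta. A cost function for similarity-based hierarchical clustering. STOC 2016.
- [EK18] E. Emamjomeh-Zadeh, D. Kempe. Adaptive hierarchical clustering using ordinal queries. SODA 2018.
- [GMM24] S. Ghoshal, K. Makarychev, Y. Makarychev. Constraint satisfaction problems with advice. arXiv:2403.02212.
- [KKMO07] S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM J. Comput., 2007.
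- [KLMN05] R. Krauthgamer, J. R. Lee, M. Mendel, A. Naor. Measured descent: a new embedding method for finite metrics. GAFA, 2005.
- [KOV15] P. Kairouz, S. Oh, P. Viswanath. The composition theorem for differential privacy. ICML 2015.
- [Lee05] J. R. Lee. On distance scales, embeddings, and efficient relaxations of the cut cone. SODA 2005.
- [MT18] P. Manurangsi, L. Trevisan. Mildly exponential time approximation algorithms for Vertex Cover, Uniform Sparsest Cut and related problems. arXiv:1807.09898.
- [OAI26] OpenAI. Constant-factor hardness of uniform sparsest cut; Constant-factor hardness of Min-UnCut. Preprints, github.com/openai/math, September 2026.
- [RP17] A. Roy, S. Pokutta. Hierarchical clustering via spreading metrics. JMLR, 2017.
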